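# A SHORT PROOF OF THE DETERMINATION OF A HALF-LINE SCHRÖDINGER OPERATOR BY ITS SCATTERING MATRIX

Claude

*Autonomous unpublished manuscript*

**Abstract:** The selfadjoint half-line Schrödinger operator with a real-valued, integrable, compactly-supported potential is considered. A theorem of Aktosun, Sacks, and Unlu states that the scattering matrix alone determines the potential and the boundary parameter, unless it equals $+1$ at zero energy and has no bound-state poles, in which case there are exactly two solutions. A short proof is given, based on one application of Liouville's theorem and one explicit Darboux transformation. It uses neither norming constants nor any inverse scattering or inverse spectral theorem. The second solution is obtained in closed form, and it is shown that its boundary condition need not be the Neumann condition asserted in the original preprint. The reconstruction procedure and the companion result for the absolute value of the Jost function are also derived.

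**Short title:** Determination by the scattering matrix

## 1. INTRODUCTION

In this paper we study the recovery of a compactly-supported potential $V$ on the half line, together with the parameter $\theta$ of the boundary condition, from the scattering matrix $S$. The data contain no bound-state information, and they do not say whether the boundary condition is Dirichlet. Aktosun, Sacks, and Unlu showed in Theorem 4.1 of [1] that there is only one corresponding set $\{V,\theta\}$, except in one special case where there are two. Our aim is an elementary proof of that theorem.

The proof in [1] separates three cases and rests on the Marchenko uniqueness theorem. When there are bound states, it reads the norming constants and the type of the boundary condition from the residues of $S$. Otherwise it compares Jost functions, with one argument for each value of $S(0)$. To produce the second set, it passes to the full line, analyzes the scattering coefficients at low energies, identifies the half-line and full-line Marchenko kernels, and invokes the characterization of full-line scattering data.

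Other proofs of uniqueness are available when the boundary condition is prescribed. For the Dirichlet condition see Ramm [13], Korotyaev [9], Brown, Knowles, and Weikard [4], and Marletta, Shterenberg, and Weikard [12]. For a fixed Robin condition see Shterenberg [14]. Those proofs pass through the Marchenko theory, the Weyl function, or transformation operators.

We proceed differently. If two sets have the same scattering matrix, then a cross product of their Jost solutions is a bounded entire function, and hence a constant. If the two boundary conditions are of the same type, the constant is $0$ and the sets coincide. If they are of opposite types, the constant is $2$, and at zero energy this says that the two Jost solutions are reciprocals of each other. They therefore have no zeros, which forces the special case. The same relation suggests the Darboux transformation that produces the second set.

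The idea of applying Liouville's theorem to a cross product of solutions is taken from Bennewitz's proof [3] of the Borg–Marchenko theorem, and it also underlies the method of spectral mappings [7]. Our contribution is a version that uses $S$ in place of the Weyl function and covers both types of boundary condition at once, together with its evaluation at zero energy. The Darboux transformation and its effect on reflection coefficients are classical [5,6]. The pair it produces also occurs in the isoresonant families that Korotyaev, Mantile, and Mokeev [10] obtained, via Dirac operators, for Miura potentials without bound states. The ambiguity is tied to the traditional sign convention for $S$, whose drawbacks are noted in [2].

One assertion in Theorem 4.1 of [1] needs correction. It is stated there that the second set always has the Neumann boundary condition, and Example 7.1 shows that this is false. We determine the boundary parameter in general, and we prove the accompanying assertions of [1] in a form that reduces to the original one in the Neumann case. All our references to [1] are to the preprint of September 2014. We have not compared it with the journal version.

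Section 2 contains the notation and the elementary estimates. In Section 3 we construct the second set, and in Section 4 we prove the main theorem. The later sections are not needed for that proof. Section 5 justifies the reconstruction by the Marchenko procedure, Section 6 derives the second result of [1], on the absolute value of the Jost function, and Section 7 gives two examples.

## 2. PRELIMINARIES

We consider
$$-\psi''+V(x)\,\psi=k^2\psi,\qquad x>0, \tag{2.1}$$
$$(\sin\theta)\,\psi'(0)+(\cos\theta)\,\psi(0)=0. \tag{2.2}$$
A *set* $\{V,\theta\}$ consists of a number $\theta\in(0,\pi]$ and a real-valued integrable potential $V$ vanishing for $x>b$, for some $b$. When two sets are compared we use a common $b$. The *type* of a set is $\epsilon:=+1$ if $\theta\in(0,\pi)$ and $\epsilon:=-1$ in the Dirichlet case $\theta=\pi$. We write $\overline{\mathbf C^+}$ for the closed upper-half plane.

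The Jost solution $f(k,x)$ is the solution to (2.1) equal to $e^{ikx}$ for $x\ge b$. The regular solution $\varphi(k,x)$ has the initial values $(\varphi,\varphi')=(1,-\cot\theta)$ if $\epsilon=+1$ and $(0,1)$ if $\epsilon=-1$. Both solutions and their $x$-derivatives are entire in $k$. As in [1], the Jost function and the scattering matrix are
$$F(k):=\begin{cases}-i\,[f'(k,0)+\cot\theta\,f(k,0)],&\epsilon=+1,\\ f(k,0),&\epsilon=-1,\end{cases}\qquad\quad S(k):=-\epsilon\,\frac{F(-k)}{F(k)}. \tag{2.3}$$
Thus $S$ is meromorphic in $\mathbf C$ and is determined by its values on $\mathbf R$.

Evaluating the Wronskian at $x=b$ gives
$$f(-k,x)\,f'(k,x)-f'(-k,x)\,f(k,x)=2ik, \tag{2.4}$$
and a comparison of initial values then gives
$$F(k)\,f(-k,x)-F(-k)\,f(k,x)=\begin{cases}2k\,\varphi(k,x),&\epsilon=+1,\\ -2ik\,\varphi(k,x),&\epsilon=-1.\end{cases} \tag{2.5}$$
Since $\varphi(k,\cdot)\not\equiv0$, the values $F(k)$ and $F(-k)$ cannot both vanish when $k\neq0$, and a zero of $F$ at $k=0$ must be simple. Hence *the poles of $S$ are exactly the nonzero zeros of $F$*, and
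$$S(0)=-\epsilon\ \text{ if } F(0)\ne0,\qquad S(0)=\epsilon\ \text{ if } F(0)=0. \tag{2.6}$$
We call $S$ *special* if $S(0)=+1$ and $S$ has no poles on the positive imaginary axis.

The only estimates we need come from
$$f(k,x)=e^{ikx}+\int_x^b dy\,\frac{\sin k(y-x)}{k}\,V(y)\,f(k,y),$$
$$\varphi(k,x)=\varphi(k,0)\cos kx+\varphi'(k,0)\,\frac{\sin kx}{k}+\int_0^x dy\,\frac{\sin k(x-y)}{k}\,V(y)\,\varphi(k,y).$$
As equations for $e^{-ikx}f$ and $e^{ikx}\varphi$, both have the kernel $(e^{2ik|x-y|}-1)V(y)/(2ik)$. In any half plane $\operatorname{Im}k\ge\text{const}$, this kernel is bounded by $C|V(y)|/|k|$. Hence, as $k\to\infty$ there, we have uniformly in $x\in[0,b]$
$$f(k,x)=e^{ikx}[1+O(1/k)],\qquad f'(k,x)=ik\,e^{ikx}[1+O(1/k)], \tag{2.7}$$
$$\begin{cases}F(k)=k+O(1),\quad e^{ikx}\varphi(k,x)=O(1),&\epsilon=+1,\\ F(k)=1+O(1/k),\quad e^{ikx}\varphi(k,x)=O(1/k),&\epsilon=-1.\end{cases} \tag{2.8}$$
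Dividing (2.5) by $F(k)$, we see that the solution
$$\Psi(k,x):=f(-k,x)+\epsilon\,S(k)\,f(k,x) \tag{2.9}$$
satisfies (2.2), and that for either type
$$\Psi(k,x)=O(e^{-ikx}),\qquad k\to\infty\ \text{ in }\overline{\mathbf C^+}. \tag{2.10}$$

## 3. DARBOUX TRANSFORMATION AT ZERO ENERGY

In this section we show that in the special case each set has a partner of the opposite type. We first relate the special case to positivity, by a standard argument of Sturm type.

**Proposition 3.1** *Let $\{V,\theta\}$ be a set with the Jost solution $f$ and the scattering matrix $S$.*

(a) *If $S$ is special, then $f(i\beta,x)>0$ for all $\beta\ge0$ and $x\ge0$.*

(b) *If $\theta=\pi$ and $f(0,x)\neq0$ for all $x\ge0$, then $S$ is special.*

PROOF: The real-valued function $f(i\beta,x)$ is positive for $x\ge b$, and by (2.7) it is positive for all $x\geq 0$ when $\beta$ is large. If the conclusion of (a) fails, there is thus a largest $\beta_0\ge0$ for which $f(i\beta_0,\cdot)$ has a zero. That solution is nonnegative, being a limit of positive functions, and it has no double zeros. Hence $f(i\beta_0,0)=0$ and $f'(i\beta_0,0)>0$. If $\epsilon=-1$, then $F(i\beta_0)=0$, so either $S$ has a pole at $i\beta_0$ or $S(0)=-1$. If $\epsilon=+1$, then the real-valued function $iF(i\beta)$ is positive at $\beta_0$ and tends to $-\infty$ as $\beta\to+\infty$, so $S$ has a pole at some $i\beta$ with $\beta>\beta_0$. In each case $S$ is not special.

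In (b) we have $S(0)=+1$ by (2.6). The function $w(x):=f'(0,x)/f(0,x)$ satisfies $V=w^2+w'$. If $\eta:=f(i\gamma,\cdot)$ vanished at $x=0$ for some $\gamma>0$, an integration by parts would give the contradiction
$$0=\int_0^\infty dx\,\eta\,(-\eta''+V\eta+\gamma^2\eta)=\int_0^\infty dx\,\big[(\eta'-w\eta)^2+\gamma^2\eta^2\big]>0.\qquad\blacksquare$$

The partner is obtained by changing the sign of $w$.

**Proposition 3.2** *Assume that the scattering matrix $S$ of $\{V,\theta\}$ is special, and let $w(x):=f'(0,x)/f(0,x)$. Put $\tilde V:=w^2-w'$. Define $\tilde\theta$ by $\cot\tilde\theta=w(0)$ if $\theta=\pi$, and by $\tilde\theta=\pi$ otherwise. Then $\{\tilde V,\tilde\theta\}$ is a set with the scattering matrix $S$, and its Jost solution $\tilde f$ satisfies*
$$f'-wf=ik\,\tilde f,\qquad \tilde f'+w\tilde f=ik\,f. \tag{3.1}$$

PROOF: By Proposition 3.1(a), $w$ is real valued and absolutely continuous, and it vanishes for $x\ge b$. Hence $\tilde V$ is real valued and integrable and vanishes for $x>b$. For $k\ne0$ define $\tilde f$ by the first equality in (3.1). Differentiating it and using $V=w^2+w'$, we get the second. Differentiating the second, we get $-\tilde f''+\tilde V\tilde f=k^2\tilde f$. Since $\tilde f=e^{ikx}$ for $x\ge b$, it is the Jost solution for $\tilde V$.

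If $\theta=\pi$, the second equality in (3.1) at $x=0$ reads $\tilde F(k)=kF(k)$. If $\theta\ne\pi$, then $F(0)=0$ by (2.6), i.e. $\cot\theta=-w(0)$, and the first equality reads $F(k)=k\tilde F(k)$. In both cases (2.3) gives $\tilde S=S$. $\blacksquare$

## 4. DETERMINATION BY THE SCATTERING MATRIX

We now compare two sets, marking their quantities with the subscripts $1$ and $2$. The following identity is the key step.

**Proposition 4.1** *If $\{V_1,\theta_1\}$ and $\{V_2,\theta_2\}$ have the same scattering matrix, then for all $k\in\mathbf C$ and $x\ge0$*
$$f_1(k,x)\,f_2(-k,x)-\epsilon_1\epsilon_2\,f_1(-k,x)\,f_2(k,x)=1-\epsilon_1\epsilon_2. \tag{4.1}$$

PROOF: Fix $x$, take $b\ge x$, and call the left-hand side $D(k)$. It is entire, and it is either even or odd. By (2.9) we have
$$D(k)=f_1(k,x)\,\Psi_2(k,x)-\epsilon_1\epsilon_2\,\Psi_1(k,x)\,f_2(k,x),$$
because the two terms containing $S$ cancel. By (2.7) and (2.10), $D(k)$ is bounded for large $k$ in $\overline{\mathbf C^+}$, and so by parity it is bounded in $\mathbf C$. By Liouville's theorem it is constant. Letting $k\to+\infty$ and using (2.7), we find that the constant is $1-\epsilon_1\epsilon_2$. $\blacksquare$

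The main theorem follows by evaluating (4.1) at $k=1$ and at $k=0$.

**Theorem 4.2** *Let $S$ be the scattering matrix of at least one set.*

(a) *If $S$ is not special, it corresponds to exactly one set.*

(b) *If $S$ is special, it corresponds to exactly two sets, $\{V_1,\pi\}$ and $\{V_2,\theta_2\}$ with $\theta_2\in(0,\pi)$. We have $f_1(0,x)>0$ for $x\geq 0$, and with $w(x):=f_1'(0,x)/f_1(0,x)$,*
$$V_1=w^2+w',\qquad V_2=w^2-w',\qquad \cot\theta_2=w(0),\qquad F_2(k)=k\,f_1(k,0). \tag{4.2}$$
*The potentials $V_1$ and $V_2$ coincide only when both are zero.*

PROOF: Consider two sets with the scattering matrix $S$.

Suppose first that they have the same type. We have $f_j(-1,x)=\overline{f_j(1,x)}$, and this is nonzero by (2.4). Hence (4.1) at $k=1$ says that $f_2(1,x)=\rho(x)f_1(1,x)$ with $\rho$ real valued. Inserting this in (2.4), we get $\rho^2=1$. Since $\rho$ is continuous and $\rho(b)=1$, we have $f_1(1,\cdot)=f_2(1,\cdot)$, and (2.1) yields $V_1=V_2$ almost everywhere. The nontrivial solution $\Psi_1(1,\cdot)=\Psi_2(1,\cdot)$ then satisfies both boundary conditions, so $\theta_1=\theta_2$. Thus there is at most one set of each type.

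Suppose next that they have opposite types, say $\theta_1=\pi$. Then (4.1) at $k=0$ reads
$$f_1(0,x)\,f_2(0,x)=1. \tag{4.3}$$
Hence $f_1(0,\cdot)$ has no zeros, and $S$ is special by Proposition 3.1(b). This proves (a).

If $S$ is special, both types occur by Proposition 3.2. Propositions 3.1(a) and 3.2, applied to the Dirichlet set, give the positivity and (4.2). Finally, $V_1=V_2$ means $w'=0$, and then $w\equiv0$ because $w(b)=0$. $\blacksquare$

In [1] the two sets are also described on the full line. For a potential vanishing for $x<0$, the transmission coefficient $T$ and the reflection coefficients $L$ and $R$ are defined by
$$f(k,0)=\frac{1+L(k)}{T(k)},\qquad f'(k,0^-)=ik\,\frac{1-L(k)}{T(k)},\qquad R(k)=-\frac{L(-k)\,T(k)}{T(-k)}. \tag{4.4}$$
Adding a term $c\,\delta(x)$ to the potential means, as usual, that $f'(k,0^-)=f'(k,0^+)-c\,f(k,0)$.

**Theorem 4.3** *In Theorem 4.2(b) put $c:=\cot\theta_2$. Let $T_1,L_1,R_1$ and $T_2,L_2,R_2$ be the scattering coefficients of $V_1+c\,\delta$ and $V_2-c\,\delta$, respectively. Then*
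$$T_2=T_1,\qquad L_2=-L_1,\qquad R_2=-R_1,\qquad \int_0^b dx\,V_1(x)+c=\int_0^b dx\,V_2(x)-c.$$
*Moreover, $T_1(0)\ne0$ and $T_1$ has no poles on the positive imaginary axis.*

PROOF: By (3.1) we have $f_1'(k,0^-)=ikf_2(k,0)$ and $f_2'(k,0^-)=ikf_1(k,0)$. Hence (4.4) gives
$$T_1=T_2=\frac{2}{f_1(k,0)+f_2(k,0)},\qquad L_1=-L_2=\frac{f_1(k,0)-f_2(k,0)}{f_1(k,0)+f_2(k,0)}, \tag{4.5}$$
and so $R_2=-R_1$. By Proposition 3.1(a), the denominator is positive at $k=i\beta$ for $\beta\ge0$. The integral identity follows from $V_1-V_2=2w'$. $\blacksquare$

When $c=0$, Theorems 4.2(b) and 4.3 give exactly the description of the two sets in Theorem 4.1(a) of [1]. By (4.2) this happens if and only if $f_1'(0,0)=0$. Otherwise $\theta_2\neq\pi/2$, and the terms containing $c$ cannot be omitted: the integrals of $V_1$ and $V_2$ differ, and by (4.4) the transmission coefficient of $V_1$ itself vanishes at $k=0$.

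## 5. RECONSTRUCTION FROM THE SCATTERING MATRIX

The remaining assertion in Theorem 4.1 of [1] is that the sets can be reconstructed by the Marchenko procedure. The procedure is classical [11], and we include a proof because (2.10) makes it short. For a related use of Liouville's theorem see [15]. We use one standard fact about the direct problem (Section 3.1 of [11], Section 2 of [12]): there is a continuous kernel $K(x,y)$, vanishing for $x+y\ge2b$, such that
$$f(k,x)=e^{ikx}+\int_x^\infty dy\,K(x,y)\,e^{iky},\qquad K(x,x)=\frac12\int_x^\infty dy\,V(y). \tag{5.1}$$

We begin with the usual formula for the norming constants, in a form that also serves in Section 6. An overdot denotes the $k$-derivative.

**Proposition 5.1** *Let $F(i\beta)=0$ with $\beta$ real and nonzero, and put*
$$I(x):=\frac{e^{-2\beta b}}{2\beta}+\int_x^b dy\,f(i\beta,y)^2. \tag{5.2}$$
*Then $I(0)=-i\dot F(i\beta)/F(-i\beta)$.*

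PROOF: Let $k=i\beta$. By (2.1), the function $W:=\dot ff'-\dot f'f$ satisfies $W'=2kf^2$. Since $W(b)=-ie^{2ikb}$, we get $W(0)=-2kI(0)$. Because $f(k,\cdot)$ satisfies (2.2), the functional $g\mapsto g(0)f'(k,0)-g'(0)f(k,0)$ is proportional to the functional that defines $F$ in (2.3). Applying both to $\dot f(k,\cdot)$ and to $f(-k,\cdot)$, and using (2.4), we obtain $W(0)/(2ik)=\dot F(k)/F(-k)$. $\blacksquare$

The function $F$ has no nonzero real zeros, because $|F(-k)|=|F(k)|$ on $\mathbf R$. Its zeros in the open upper-half plane are the bound states. They are purely imaginary by selfadjointness, and finite in number by (2.8). Denote them by $i\gamma_1,\dots,i\gamma_N$. For $\beta=\gamma_s$ we have $I(0)=\int_0^\infty dy\,f(i\gamma_s,y)^2=:1/m_s^2$. Hence these zeros are simple, and
$$\operatorname{Res}(S,i\gamma_s)=i\epsilon\,m_s^2. \tag{5.3}$$
Fix a positive $\tau$ exceeding all the $\gamma_s$. By (2.8) we have $S-1=O(1/k)$ in horizontal strips. Shifting the contour, we can therefore write the Marchenko kernel, as an $L^2$-Fourier integral, in the form
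$$M(y):=\frac{\epsilon}{2\pi}\int_{\mathbf R}dk\,[S(k)-1]\,e^{iky}+\sum_{s=1}^N m_s^2e^{-\gamma_sy}=\frac{\epsilon}{2\pi}\int_{\mathbf R+i\tau}dk\,[S(k)-1]\,e^{iky}. \tag{5.4}$$
Thus $S$ determines $M$ up to the sign $\epsilon$.

**Theorem 5.2** *For each set and each $x\ge0$, the function $K(x,\cdot)$ is the only solution in $L^2(x,\infty)$ to*
$$K(x,y)+M(x+y)+\int_x^\infty dz\,K(x,z)\,M(z+y)=0,\qquad y>x. \tag{5.5}$$

PROOF: For $\Phi$ analytic in $\operatorname{Im}k\ge\tau$ and square integrable on $\mathbf R+i\tau$, let $\check\Phi(y):=\frac1{2\pi}\int_{\mathbf R+i\tau}dk\,\Phi(k)e^{iky}$. By the Paley–Wiener theorem, if $\Phi=O(e^{-ika})$ in $\operatorname{Im}k\ge\tau$, then $\check\Phi(y)=0$ for $y>a$. Conversely, if $\check\Phi(y)=0$ for $y>a$, then Fourier inversion and the Schwarz inequality give $\Phi=O(e^{-ika})$ in $\operatorname{Im}k\ge\tau+1$.

Take $b\geq x$. At the point $b$, (2.10) gives $S-1=O(e^{-2ikb})$, so $M(y)=0$ for $y>2b$. For $h\in L^2(x,2b)$, extended by zero, put
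$$\hat h(k):=\int_x^{2b}dy\,h(y)\,e^{iky},\qquad \Phi_h(k):=\hat h(-k)+\epsilon\,S(k)\,\hat h(k).$$
Then $\check\Phi_h(y)=h(y)+\int_x^\infty dz\,h(z)M(z+y)$ for $y>x$. For $h=K(x,\cdot)$ we have
$$\Phi_h(k)+\epsilon\,[S(k)-1]\,e^{ikx}=\Psi(k,x)-e^{-ikx}-\epsilon\,e^{ikx}=O(e^{-ikx}),$$
and taking the transform yields (5.5).

Now let $h$ be the difference of two solutions. It vanishes for $y>2b$, and $\check\Phi_h(y)=0$ for $y>x$. Hence $\Phi_h=O(e^{-ikx})$ as $k\to\infty$ in $\overline{\mathbf C^+}$, the bound being immediate in the strip $0\le\operatorname{Im}k\le\tau+1$. We also have $\hat h=O(e^{ikx})$ in $\overline{\mathbf C^+}$. As in Proposition 4.1, the odd entire function
$$f(k,x)\,\hat h(-k)-f(-k,x)\,\hat h(k)=f(k,x)\,\Phi_h(k)-\Psi(k,x)\,\hat h(k)$$
is bounded, and so it is zero. Thus $\hat h(k)/f(k,x)$ is even in $k$. By (2.4), the only possible common zero of $f(k,x)$ and $f(-k,x)$ is a simple zero at $k=0$, so this even quotient has no poles. It is bounded by (2.7) and parity, and it tends to zero along $\mathbf R$ by the Riemann–Lebesgue lemma. Hence $h=0$. $\blacksquare$

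The set of type $\epsilon$ is therefore recovered as follows. We solve (5.5) and obtain $V$ and $f$ from (5.1). We put $\theta=\pi$ if $\epsilon=-1$, and $\cot\theta=-\Psi'(1,0)/\Psi(1,0)$ if $\epsilon=+1$. If $S$ is special, both signs are used. If $S$ has a bound-state pole, (5.3) gives the sign. In the remaining case we try both signs, and by Theorem 4.2(a) exactly one of them returns a set with the scattering matrix $S$.

## 6. DETERMINATION BY THE ABSOLUTE VALUE OF THE JOST FUNCTION

In this section the data consist of $|F(k)|$ for $k\in\mathbf R$. By (2.8) they determine $\epsilon$. Let $H(\beta)$ be the real-valued function equal to $-iF(i\beta)$ if $\epsilon=+1$ and to $F(i\beta)$ if $\epsilon=-1$. The entire function $-\epsilon F(k)F(-k)$ equals $|F(k)|^2$ on $\mathbf R$, and its value at $k=i\beta$ is $G(\beta):=H(\beta)H(-\beta)$. Hence the data determine
$$\mathcal E:=\{\gamma>0:\ G(\gamma)=0,\ G'(\gamma)<0\}.$$
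If $F(i\beta)=0$ with $\beta\neq0$ real, Proposition 5.1 gives $G'(\beta)=-I(0)H(-\beta)^2$. Since $G$ is even, we get
$$|\beta|\in\mathcal E\iff\beta\,I(0)>0. \tag{6.1}$$
In particular, every $\gamma_s$ belongs to $\mathcal E$.

The following form of the double commutation method [8] both removes and adds bound states.

**Proposition 6.1** *Let $\{V,\theta\}$ be a set with $F(i\beta)=0$, where $\beta$ is real and $|\beta|\in\mathcal E$. Then there is a set of the same type, with the same $b$, whose Jost function is $F(k)\,(k+i\beta)/(k-i\beta)$.*

PROOF: The function $I$ in (5.2) is decreasing and equals $e^{-2\beta x}/(2\beta)$ for $x\ge b$. By (6.1) it has no zeros for $x\geq 0$. Let $\eta:=f(i\beta,\cdot)$, $p:=\eta/I$, and $q:=\eta p$. Since $q=2\beta$ for $x\ge b$, the real-valued integrable potential $\tilde V:=V+2q'$ vanishes for $x>b$. From $I'=-\eta^2$ we get
$$p'=\eta'/I+qp,\qquad p''=(\tilde V+\beta^2)\,p.$$
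For $k\ne\pm i\beta$ put $J:=(f\eta'-f'\eta)/(k^2+\beta^2)$ and $g:=f+pJ$. Then $J'=f\eta$, and
$$g''-(\tilde V-k^2)\,g=-2q'f+(k^2+\beta^2)\,pJ+2p'f\eta+p\,(f\eta)'=0.$$
For $x\ge b$ we have $g=e^{ikx}(k-i\beta)/(k+i\beta)$. Thus the Jost solution for $\tilde V$ is $g\,(k+i\beta)/(k-i\beta)$.

Recall that $\eta$ satisfies (2.2). If $\theta=\pi$, then $g=f$ at $x=0$, and we take $\tilde\theta=\pi$. Otherwise we take $\cot\tilde\theta=\cot\theta-q(0)$, which gives $g'+\cot\tilde\theta\,g=f'+\cot\theta\,f$ at $x=0$. In both cases the Jost function is as stated. $\blacksquare$

**Theorem 6.2** *Let $|F|$ come from at least one set. The map $\{V,\theta\}\mapsto\{\gamma_1,\dots,\gamma_N\}$ is a bijection from the sets with this $|F|$ onto the finite subsets of $\mathcal E$. In particular, if $\mathcal E$ has $n$ elements, there are exactly $2^n$ such sets.*

PROOF: For each $\gamma\in\mathcal E$, exactly one of $\pm i\gamma$ is a zero of $F$, and it is simple. Proposition 6.1 moves that zero to the opposite point and changes neither the other zeros nor $|F|$ on $\mathbf R$. Hence every finite subset is attained.

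If two sets have the same $|F|$ and the same bound states, then $F_1/F_2$ is analytic and nonzero in $\overline{\mathbf C^+}$, has absolute value one on $\mathbf R$, and tends to $1$ at infinity. The maximum principle, applied to this ratio and its reciprocal, gives $F_1=F_2$. The two sets then have the same type and the same scattering matrix, so they coincide by Theorem 4.2. $\blacksquare$

For the set without bound states we have $H(\beta)>0$ when $\beta>0$. In terms of that $H$, the condition $\gamma\in\mathcal E$ reads $H(-\gamma)=0$ and $H'(-\gamma)>0$, which is the criterion (3.53) of [1] for an eligible resonance. Each set is reconstructed as in Section 5 from its Jost function. With $d:=(1+\epsilon)/2$, the Schwarz integral formula gives that function as
$$F(k)=k^d\,\exp\left(\frac1{\pi i}\int_{-\infty}^\infty dt\,\frac{\log|F(t)/t^d|}{t-k}\right)\prod_{s=1}^N\frac{k-i\gamma_s}{k+i\gamma_s},\qquad \operatorname{Im}k>0.$$

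## 7. EXPLICIT EXAMPLES

Our first example shows that the second set need not have the Neumann boundary condition.

**Example 7.1** Let $\theta_1=\pi$, and let $V_1=1$ on $(0,1)$ and $V_1=0$ elsewhere. On $[0,1]$ we have $f_1(0,x)=\cosh(1-x)>0$, so $S$ is special by Proposition 3.1(b). Here $w(x)=-\tanh(1-x)$, and the only other set with this scattering matrix is given by
$$V_2(x)=\begin{cases}2\tanh^2(1-x)-1,&0<x<1,\\0,&x>1,\end{cases}\qquad\quad\cot\theta_2=-\tanh1.$$
Thus $\theta_2\ne\pi/2$. The integrals of $V_1$ and $V_2$ are $1$ and $1-2\tanh1$, respectively.

The second example gives in closed form a potential that is computed numerically in Example 6.3 of [1].

**Example 7.2** Let $\theta_1=\pi$, and let $V_1$ equal $1$ on $(0,1/2)$, $-a$ on $(1/2,1)$, and $0$ elsewhere, where $a\approx0.857247$ solves $\sqrt a\,\tan(\sqrt a/2)=\tanh(1/2)$. Then $w(x)=\tanh x$ on $[0,1/2]$ and $w(x)=\sqrt a\,\tan(\sqrt a\,(1-x))$ on $[1/2,1]$. Hence $\theta_2=\pi/2$, and
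$$V_2(x)=\begin{cases}2\tanh^2x-1,&0<x<1/2,\\ a+2a\tan^2(\sqrt a\,(1-x)),&1/2<x<1,\\ 0,&x>1.\end{cases}$$
Since $f_1(0,0)=\cos(\sqrt a/2)/\cosh(1/2)$, from (4.3) and (4.5) we get $T_1(0)\approx0.9738$ and $L_1(0)\approx-0.2273$. These agree with the values reported in [1].
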